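\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algpseudocode}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\loss}{loss}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\title{Analysis of Reverse Greedy Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-median problem asks for $k$ centers that minimize the sum of the distances from the input points to their nearest center. In the $k$-means problem, the distances are squared.
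The reverse greedy algorithm treats all values of $k$ in one run: it starts with a center at every point and keeps deleting the center whose deletion is cheapest.
Fiat conjectured that this gives a constant approximation factor for $k$-median.
Chrobak, Kenyon, and Young refuted the conjecture for general metrics and proved a factor of $O(\log n)$ for $n$ points.
We prove that the conjecture is true in every fixed dimension.
For weighted points in $\R^d$ with any norm, or in any metric of doubling dimension $d$, the factor is $O(d)$ for $k$-median and $O(d^2)$ for $k$-means, for all $k$ simultaneously.
Both bounds are tight for the $\ell_\infty$-norm.
For the Euclidean norm, we prove lower bounds of $\Omega(d/\log d)$ and $\Omega(d^2/\log^2 d)$.

\vspace{1ex}\noindent\emph{Keywords:} reverse greedy, $k$-median, $k$-means, doubling dimension, approximation guarantees
\end{abstract}

\section{Introduction}
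A common way to summarize a large set of points is to select a few centers and to represent each point by the nearest of them.
The centers may be warehouses that serve customers, prototypes in a data set, or the scenarios that are kept in a stochastic program.
If the number $k$ of centers is prescribed and the total distance from the points to their centers is to be minimized, one obtains the \emph{$k$-median problem}.
With squared distances, one obtains the \emph{$k$-means problem}.

One of the oldest heuristics for such problems works by deletion.
It opens every candidate center and then closes one center at a time, always choosing a center whose removal increases the cost least.
In location theory this is the drop heuristic, which dates from the 1960s~\cite{flr}.
In stochastic programming it is a standard method for scenario reduction, known as simultaneous backward reduction~\cite{dgr,hr}.
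Following~\cite{cky}, we call it the \emph{reverse greedy algorithm}.

Like agglomerative clustering, the algorithm works bottom-up, has no parameters, and delivers a solution for every $k$.
Its sets of centers are nested.
The difference is that the points of a dissolved cluster need not stay together, since each of them moves to its nearest remaining center.
A deletion is never revised, and the question is how much error these decisions can accumulate.

\subsection{Related work}
Chrobak, Kenyon, and Young~\cite{cky} report a conjecture of Fiat that reverse greedy has a constant approximation factor for the metric $k$-median problem.
They show that on $n$ points the factor is $O(\log n)$ and can be $\Omega(\log n/\log\log n)$.
The dimension of their counterexamples grows with $n$.
This leaves the conjecture open for points in the plane or in any other fixed dimension.
To our knowledge, no bound better than $O(\log n)$ was known for such inputs.
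For the $k$-center objective in general metrics, Hershkowitz and Kehne~\cite{hk} show that the factor of reverse greedy is $\Theta(k)$.

Other algorithms are understood much better.
Nested solutions with a constant factor can be computed in every metric space~\cite{mp,lnrw}.
For a single value of $k$ and fixed dimension, there are approximation schemes~\cite{ckm,frs,cfs,ckss}.
None of these results bounds the quality of the greedy solution.

Our method comes from the analysis of agglomerative clustering by Ackermann, Bl\"omer, Kuntze, and Sohler~\cite{abks}.
They cut the run of a greedy algorithm into phases.
While many clusters remain, a volume argument provides a cheap step, and the resulting bounds for the phases form a geometric series with ratio $2^{-\Theta(1/d)}$.
In this way they remove all dependence on $n$ and obtain a factor of $O(\log k)$ for the diameter and $k$-center objectives in fixed dimension.
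Gro{\ss}wendt and R\"oglin~\cite{gr} improved this factor to a constant.
Both papers treat objectives that are a maximum over the clusters.
For the sum objective of $k$-means, Gro{\ss}wendt, R\"oglin, and Schmidt~\cite{grs} analyze the agglomerative algorithm, which is Ward's method.
They prove a constant factor on the line and on well-separated inputs, and a lower bound of $\Omega((3/2)^d)$ in $\R^d$.

\subsection{Our contribution}
We settle Fiat's conjecture in fixed dimension.
For every fixed $z\geq1$, we show that reverse greedy approximates the minimum sum of the $z$-th powers of the distances within a factor of $O(d^z)$.
The factor does not depend on the number of points, on their weights, or on $k$, and ties may be broken arbitrarily.
Here $d$ may be the dimension of a normed space or a doubling dimension.
Only the input points have to be low-dimensional, not the candidate centers.
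Since $n$ points always have dimension $O(\log n)$, the result contains the upper bound of~\cite{cky} up to a constant.
For $k$-means the factor is quadratic in $d$, whereas that of Ward's method is at least exponential.

From~\cite{abks} we take the phases, the volume argument, and the geometric series.
Two further ideas are needed.
First, we apply the volume argument to the input points instead of the centers: points that clearly prefer different centers must be far apart.
Second, we truncate the contribution of each group of points to the cost of a deletion.
This lets every optimal center account for one of the remaining centers, so that the last $k$ steps do not cause a term of order $\log k$.

We complement the analysis with lower bounds in which every input point is a candidate center.
For the $\ell_\infty$-norm in $\R^d$ we obtain $\Omega(d^z)$, so the worst-case factor in dimension $d$ is $\Theta(d^z)$.
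For the Euclidean norm we obtain $\Omega((d/\log d)^z)$, which leaves a gap of $\log^z d$.

\section{Preliminaries and problem definitions}
Let $(M,D)$ be a metric space.
An instance consists of a finite set $X\subseteq M$ of \emph{clients} with weights $w(x)>0$ and a finite set $F\subseteq M$ of candidate \emph{centers}.
The classical case is $F=X$.
We fix an exponent $z\geq1$. All constants hidden in asymptotic notation depend on $z$ only.
For a finite non-empty set $S\subseteq M$, let
\[D(x,S):=\min_{f\in S}D(x,f)\qquad\text{and}\qquad\cost(S):=\sum_{x\in X}w(x)\,D(x,S)^z.\]
We write $w(Y)$ for the total weight of a set $Y\subseteq X$. Logarithms are binary.

\begin{problem}[$(k,z)$-clustering]\label{prob}
Given an instance and an integer $k$ with $1\leq k\leq|F|$, find a set $S\subseteq F$ of size $k$ that minimizes $\cost(S)$.
\end{problem}

The minimum is denoted by $\opt_k$.
The cases $z=1$ and $z=2$ are the $k$-median problem and the $k$-means problem.
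The only geometric property that we use is the following.

\begin{definition}\label{dim_def}
Let $d\geq1$. The set $X$ has \emph{dimension at most $d$} if, for all $0<\delta\leq\Delta$, every subset of $X$ whose pairwise distances lie in $[\delta,\Delta]$ has at most $(4\Delta/\delta)^d$ elements.
\end{definition}

The next lemma is standard. For normed spaces it is the volume argument of \cite[Lemma~5]{abks} with a single ball.

\begin{lemma}\label{volume_lem}
Let $M$ be $\R^d$ with an arbitrary norm, or let $M$ have doubling dimension at most $d$, i.e., let every ball be covered by at most $2^d$ balls of half its radius.
Then $X$ has dimension at most $d$.
\end{lemma}
\begin{proof}
Let $P$ have pairwise distances in $[\delta,\Delta]$. Then $P$ lies in a ball of radius $\Delta$.
In a normed space, the open balls of radius $\delta/2$ around the points of $P$ are disjoint and lie in a ball of radius $\Delta+\delta/2$.
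Comparing volumes gives $|P|\leq(2\Delta/\delta+1)^d$.
In a doubling space, $\lfloor\log(4\Delta/\delta)\rfloor$ rounds of halving cover $P$ by at most $(4\Delta/\delta)^d$ balls of radius less than $\delta/2$.
Each of them contains at most one point of $P$.
\end{proof}

Now let $S\subseteq F$ with $|S|\geq2$.
For every $y\in M$, fix a nearest center $\nu(y)\in S$. We say that $\nu(y)$ \emph{serves} $y$.
Let
\[D_1(y):=D(y,S),\qquad D_2(y):=D(y,S\setminus\{\nu(y)\}),\qquad g(y):=D_2(y)-D_1(y).\]
The functions $D_1$ and $D_2$ are $1$-Lipschitz. We call $g(y)$ the \emph{margin} of $y$.
The \emph{stake} of a client $x$ is
\begin{equation}\label{stake_eq}
\sigma(x):=w(x)\left(D_2(x)^z-D_1(x)^z\right)\leq z\,w(x)\,D_2(x)^{z-1}g(x).
\end{equation}
For $Y\subseteq X$ and $f\in S$, let $\sigma(Y,f)$ be the total stake of the clients in $Y$ that are served by $f$.
The \emph{loss} of $f$ is
\[\loss(f):=\cost(S\setminus\{f\})-\cost(S)=\sigma(X,f).\]
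Our main use of the volume argument is the second part of the following lemma.

\begin{lemma}\label{margin_lem}
Let $X$ have dimension at most $d$.
\begin{enumerate}
\item[(a)] If $x,y\in M$ and $\nu(x)\neq\nu(y)$, then $g(x)+g(y)\leq2D(x,y)$.
\item[(b)] Let $0<\delta\leq\Delta$. A set of clients that has diameter at most $\Delta$, and in which all margins are at least $\delta$, is served by at most $(4\Delta/\delta)^d$ centers.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\nu(x)\neq\nu(y)$, then $D_2(x)\leq D(x,\nu(y))\leq D(x,y)+D_1(y)$.
Adding the same inequality with $x$ and $y$ exchanged proves (a).
For (b), select one client of the set for each center that serves it.
By (a), the selected clients have pairwise distances at least $\delta$, and Definition~\ref{dim_def} applies.
\end{proof}

\section{Analysis}
The algorithm that we analyze is the following.

\begin{center}
\begin{minipage}{.7\textwidth}
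\footnotesize
\hrule\smallskip
\textsc{ReverseGreedy}$(X,w,F)$:
\smallskip\hrule
\begin{algorithmic}[1]
\State $S_{|F|}:=F$
\For{$i=|F|-1,\ldots,1$}
\State choose a center $f\in S_{i+1}$ of minimum loss with respect to $S_{i+1}$
\State $S_i:=S_{i+1}\setminus\{f\}$
\EndFor
\State\Return $S_1,\ldots,S_{|F|}$
\end{algorithmic}
\hrule
\end{minipage}
\end{center}

\begin{theorem}\label{main_thm}
Let $X$ have dimension at most $d$.
Then, for all $k\leq|F|$, the set $S_k$ computed by \textsc{ReverseGreedy} satisfies
\[\cost(S_k)=O(d^z)\cdot\opt_k.\]
For $z=1$, the factor is at most $728d+82$.
\end{theorem}

For the rest of this section, we fix $k$ and an optimal solution $S^*$ to Problem~\ref{prob}, and we consider only the steps that lead from $F$ to $S_k$.
For $y\in M$, let
\[a(y):=D(y,S^*)\qquad\text{and}\qquad b(y):=D(y,S_k).\]
Assigning each client to a nearest center in $S^*$ partitions $X$ into sets $X_o$ with $o\in S^*$.

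The letters $\tau$ and $\ell$ always range over the numbers $2^j$ with $j\in\mathbb{Z}$.
\emph{Phase $\tau$} starts with the first step that deletes a center of loss greater than $2\tau$, and it lasts until phase $2\tau$ starts.
Phases may be empty. If there is no such step, phase $\tau$ does not occur.
Otherwise, let $S^\tau$ be the set of centers immediately before that step.

\begin{observation}\label{greedy_obs}
If phase $\tau$ occurs, then $S_k\subsetneq S^\tau$, and every center of $S^\tau$ has loss greater than $2\tau$ with respect to $S^\tau$.
Summing over the phases that occur, we have
\[\cost(S_k)\leq\cost(F)+2\sum_\tau\tau\left(|S^\tau|-k\right).\]
\end{observation}
\begin{proof}
The first claim follows from the greedy choice.
A step of loss $\delta>0$ satisfies $\delta\leq\sum_{\tau:\,2\tau<\delta}2\tau$, and at most $|S^\tau|-k$ steps have a loss greater than $2\tau$.
Summing over all steps gives the inequality.
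\end{proof}

When we discuss phase $\tau$, the notation $\nu,D_1,D_2,g,\sigma$ refers to the set $S^\tau$.
In this phase, a client $x$ is called \emph{outer} if $D_2(x)\leq4a(x)$, and \emph{inner} otherwise.

The proof of Theorem~\ref{main_thm} has three parts.
In Section~\ref{phase_sec}, we bound $\tau(|S^\tau|-k)$ by a sum of local terms.
There is one term for each of certain blocks of clients and one term for each optimal center.
In Sections~\ref{outer_sec} and~\ref{inner_sec}, we sum each local term over all phases.
The early phases form a geometric series by the volume argument, the late phases contribute nothing, and few phases lie in between.

\subsection{Analysis of a single phase}\label{phase_sec}
We group the clients as in the exponential grids of Har-Peled and Mazumdar~\cite{hm}.
For each $\ell$, consider the clients with $\ell/2<a(x)\leq\ell$.
Among them, choose a maximal set of \emph{anchors} with pairwise distances at least $\ell$, and assign each of these clients to a nearest anchor.
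The clients assigned to one anchor form a \emph{block} of \emph{scale} $\ell$. They lie within distance $\ell$ of the anchor.
The blocks do not depend on the phase.
Since $D_2(x)>0$, every outer client has $a(x)>0$ and belongs to a block.

For a block $B$ of scale $\ell$, let $A_B:=z\,w(B)\,(4\ell)^z$.
With $\kappa:=z\,8^z$, we have
\begin{equation}\label{blocksum_eq}
\sum_BA_B\leq\kappa\cdot\opt_k.
\end{equation}
An outer client $x\in B$ has $D_2(x)\leq4\ell$, so (\ref{stake_eq}) gives
\begin{equation}\label{outer_eq}
\sigma(x)\leq A_B\cdot\frac{w(x)}{w(B)}\cdot\frac{g(x)}{4\ell}\qquad\text{and}\qquad g(x)\leq4\ell.
\end{equation}
The block $B$ is \emph{light} in phase $\tau$ if $\tau\geq4\cdot40^dA_B$, and \emph{heavy} otherwise.

We define the \emph{truncated stake} of a set $Y\subseteq X$ as
\[\sigma_\tau(Y):=\sum_{f\in S^\tau}\min\{\tau,\sigma(Y,f)\}.\]
For a heavy block $B$, let $H_B(\tau)$ be the truncated stake of the set of its outer clients.
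For a light block, let $H_B(\tau):=0$.
For $o\in S^*$, let $Y_o$ be the set of inner clients in $X_o$, and let
\[E_o(\tau):=\max\{0,\ \sigma_\tau(Y_o)-\tau\}.\]
If phase $\tau$ does not occur, we set $H_B(\tau):=E_o(\tau):=0$.

\begin{proposition}\label{phase_prop}
If phase $\tau$ occurs, then
\[\tau\left(|S^\tau|-k\right)\leq\sum_BH_B(\tau)+\sum_{o\in S^*}E_o(\tau).\]
\end{proposition}

To prove this, we show that the light blocks together explain at most half of the loss of any center.

\begin{lemma}\label{light_lem}
Let $f\in S^\tau$. The outer clients that are served by $f$ and belong to light blocks have a total stake of at most $\tau$.
\end{lemma}
\begin{proof}
Let $s:=D(f,S^\tau\setminus\{f\})$, and let $x$ be one of these clients, in a block of scale $\ell$.
The triangle inequality gives
\[g(x)\leq s\leq D_1(x)+D_2(x)\leq8\ell.\]
So only scales $\ell\geq s/8$ contribute.
By (\ref{outer_eq}), a light block of scale $\ell$ contributes at most $\frac{\tau}{4\cdot40^d}\cdot\frac{s}{4\ell}$.

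The anchor of $x$ is within distance $\ell+D_1(x)\leq5\ell$ of $f$.
Thus, the anchors of the contributing blocks of scale $\ell$ have pairwise distances in $[\ell,10\ell]$, and there are at most $40^d$ of them.
The total stake is therefore at most
\[\frac{\tau}{4}\sum_{\ell\geq s/8}\frac{s}{4\ell}\leq\frac{\tau}{4}\left(2+1+\frac12+\cdots\right)=\tau.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{phase_prop}]
Let $\mathcal{Y}$ consist of the $k$ sets $Y_o$ and, for each heavy block, the set of its outer clients.
By Observation~\ref{greedy_obs} and Lemma~\ref{light_lem}, every $f\in S^\tau$ satisfies $\sum_{Y\in\mathcal{Y}}\sigma(Y,f)>\tau$.
The terms are non-negative, so $\sum_{Y\in\mathcal{Y}}\min\{\tau,\sigma(Y,f)\}\geq\tau$.
Summing over $f$ yields
\[\tau|S^\tau|\leq\sum_{Y\in\mathcal{Y}}\sigma_\tau(Y)\leq\sum_BH_B(\tau)+\sum_{o\in S^*}\left(\tau+E_o(\tau)\right).\qedhere\]
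\end{proof}

\subsection{Analysis of the outer clients}\label{outer_sec}
\begin{proposition}\label{outer_prop}
Every block $B$ satisfies $\sum_\tau H_B(\tau)\leq19d\cdot A_B$.
\end{proposition}

We state the summation over the phases separately, because it is used again for the inner clients.

\begin{lemma}\label{sum_lem}
Let $A>0$ and $P,L\geq1$. Suppose that for all $\tau$ the numbers $G(\tau)\geq0$ satisfy
\begin{enumerate}
\item[(i)] $G(\tau)\leq A$;
\item[(ii)] $G(\tau)=0$ if $\tau\geq PA$;
\item[(iii)] $G(\tau)\leq\tau L\varepsilon^{-d}+\varepsilon A$ for all $0<\varepsilon\leq1$.
\end{enumerate}
Then $\sum_\tau G(\tau)\leq\left(\log(PL)+4d+5\right)A$.
\end{lemma}
\begin{proof}
At most $\log(PL)+1$ values of $\tau$ lie between $A/L$ and $PA$, and each of them contributes at most $A$.
For $\tau\leq A/L$, we use (iii) with $\varepsilon=(\tau L/A)^{1/(d+1)}$ and get $G(\tau)\leq2A(\tau L/A)^{1/(d+1)}$.
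Since $1-2^{-t}\geq t/2$ for $0\leq t\leq1$, these bounds sum to at most
\[\frac{2A}{1-2^{-1/(d+1)}}\leq4(d+1)A.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{outer_prop}]
We apply Lemma~\ref{sum_lem} with $A=A_B$, $P=4\cdot40^d$, and $L=4^d$.
Condition (i) follows from (\ref{outer_eq}), and (ii) holds by the definition of light blocks.

For (iii), let $\ell$ be the scale of $B$.
The diameter of $B$ is less than $4\ell$.
By Lemma~\ref{margin_lem}(b), at most $(4/\varepsilon)^d$ centers serve a client of $B$ with margin at least $4\varepsilon\ell$.
Each of them adds at most $\tau$ to $H_B(\tau)$.
By (\ref{outer_eq}), the outer clients of $B$ with a smaller margin have a total stake of at most $\varepsilon A_B$.
This proves (iii).
Finally, $\log(4\cdot160^d)+4d+5\leq19d$ for $d\geq1$.
\end{proof}

\subsection{Analysis of the inner clients}\label{inner_sec}
For $o\in S^*$, let $I_o:=\{x\in X_o\mid a(x)<b(o)\}$.
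We call $o$ \emph{relevant} if $I_o$ contains a client other than $o$.
For relevant $o$, we define
\[\bar a_o:=\frac1{w(I_o)}\sum_{x\in I_o}w(x)a(x)>0,\qquad\lambda_o:=\frac{b(o)}{\bar a_o}>1,\qquad A_o:=2z\,(4b(o))^{z-1}w(I_o)\,\bar a_o.\]

\begin{proposition}\label{inner_prop}
If $o$ is relevant, then $\sum_\tau E_o(\tau)\leq\left(15d+2\log\lambda_o\right)A_o$.
Otherwise, $E_o(\tau)=0$ for all $\tau$.
\end{proposition}

The stake of an inner client can be arbitrarily large compared with its cost.
The next lemma bounds it in the phases that matter.

\begin{lemma}\label{inner_lem}
If $E_o(\tau)>0$, then $o$ is relevant, $Y_o\subseteq I_o$, and $D_2(x)<4b(o)$ for all $x\in Y_o$.
\end{lemma}
\begin{proof}
Let $R:=D_2(o)$.
Every $x\in Y_o$ satisfies $4a(x)<D_2(x)\leq R+a(x)$.
Hence, $a(x)<R/3$ and $D_2(x)<4R/3$.

Since $\sigma_\tau(Y_o)>\tau$, at least two centers serve $Y_o$.
So there is a client $x_0\in Y_o$ with $\nu(x_0)\neq\nu(o)$, and in particular $x_0\neq o$.
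Lemma~\ref{margin_lem}(a) gives $g(o)\leq2a(x_0)<2R/3$.
Using $S_k\subseteq S^\tau$, we obtain $b(o)\geq D_1(o)=R-g(o)>R/3$.
All three claims follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{inner_prop}]
The second claim is part of Lemma~\ref{inner_lem}.
For relevant $o$, we apply Lemma~\ref{sum_lem} with $A=A_o$, $P=2\lambda_o$, and $L=2\lambda_o16^d$.
Its conditions need to be checked only when $E_o(\tau)>0$.
In that case, Lemma~\ref{inner_lem} and (\ref{stake_eq}) give $Y_o\subseteq I_o$ and
\begin{equation}\label{inner_eq}
\sigma(x)\leq A_o\cdot\frac{w(x)}{w(I_o)}\cdot\frac{g(x)}{2\bar a_o}\qquad\text{for all }x\in Y_o.
\end{equation}

For (i), we argue as in~\cite{cky} and set aside the center nearest to $o$.
This center $\nu(o)$ adds at most $\tau$ to $\sigma_\tau(Y_o)$.
A client $x\in Y_o$ that is served by another center has $g(x)\leq2a(x)$ by Lemma~\ref{margin_lem}(a).
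By (\ref{inner_eq}), these clients have a total stake of at most $A_o$. Hence, $E_o(\tau)\leq A_o$.

For (ii), we insert $g(x)<4b(o)$ into (\ref{inner_eq}) and get $\tau<\sigma_\tau(Y_o)\leq2\lambda_oA_o$.

For (iii), note that the clients $x\in Y_o$ with $g(x)\leq\varepsilon(a(x)+\bar a_o)$ have a total stake of at most $\varepsilon A_o$, again by (\ref{inner_eq}).
We sort the other clients of $Y_o$ into classes, where class $i\geq0$ contains those with
\[2^i\bar a_o\leq a(x)+\bar a_o<2^{i+1}\bar a_o.\]
Since $a(x)+\bar a_o<2\lambda_o\bar a_o$, at most $2+\log\lambda_o\leq2\lambda_o$ classes are non-empty.
Class $i$ has diameter at most $2^{i+2}\bar a_o$, and its margins are at least $\varepsilon2^i\bar a_o$.
By Lemma~\ref{margin_lem}(b), it is served by at most $(16/\varepsilon)^d$ centers.
Each of these centers adds at most $\tau$ to $\sigma_\tau(Y_o)$, which proves (iii).

The claim follows from $\log(PL)+4d+5=8d+7+2\log\lambda_o$.
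\end{proof}

\subsection{Proof of Theorem~\ref{main_thm}}
Let $U:=\cost(S^*)$ and $V:=\cost(S_k)$. We may assume $V>0$.
Let $Z:=U^{1/z}V^{1-1/z}$.
We have $\cost(F)\leq U\leq V$, and thus $U\leq Z$.
Observation~\ref{greedy_obs}, Propositions~\ref{phase_prop}, \ref{outer_prop}, and~\ref{inner_prop}, and Inequality~(\ref{blocksum_eq}) yield
\begin{equation}\label{total_eq}
V\leq Z+38\kappa d\,Z+\sum_o\left(30d+4\log\lambda_o\right)A_o,
\end{equation}
where $o$ ranges over the relevant centers.

Every $x\in X_o$ satisfies $b(o)\leq a(x)+b(x)$.
By Minkowski's inequality, $\sum_xw(x)(a(x)+b(x))^z\leq2^zV$.
Using H\"older's inequality in the first line, we deduce
\begin{align*}
\sum_oA_o&\leq2z\,4^{z-1}\sum_{x\in X}w(x)\,a(x)\,(a(x)+b(x))^{z-1}\leq\frac\kappa4\,Z,\\
\sum_o\lambda_oA_o&\leq2z\,4^{z-1}\sum_{x\in X}w(x)\,(a(x)+b(x))^z\leq\frac\kappa2\,V.
\end{align*}
Since $\log t\leq t$ for $t>0$, we have $\log\lambda_o\leq\log(4\kappa)+\lambda_o/(4\kappa)$.
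Hence, (\ref{total_eq}) becomes
\[V\leq\left(1+\tfrac{91}2\kappa d+\kappa\log(4\kappa)\right)Z+\frac V2.\]
Solving for $V$ gives
\[V\leq\left(2+91\kappa d+2\kappa\log(4\kappa)\right)^z\cdot U.\]
For $z=1$ we have $\kappa=8$, and the factor equals $728d+82$.
\qed

\medskip
The choice of $S^*$ was used only through $\cost(F)\leq U\leq V$.
If $X\subseteq F$, then $\cost(F)=0$, and for $U>V$ there is nothing to prove.
So in this case the same bound holds against $k$ centers placed anywhere in $M$, as is customary for Euclidean $k$-means.

The theorem also covers the drop heuristic for facility location with a uniform opening cost $\gamma$.
There, the goal is to minimize $\cost(S)+\gamma|S|$, and the algorithm stops when all losses exceed $\gamma$ or one center is left.

\begin{corollary}
If $X$ has dimension at most $d$, then the drop heuristic computes an $O(d^z)$-approximation for facility location with uniform opening costs.
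\end{corollary}
\begin{proof}
Deleting a center cannot decrease the loss of another center.
Thus, the losses of successive steps are non-decreasing, and the heuristic stops at an index $i$ that minimizes $\cost(S_i)+\gamma i$.
Now apply Theorem~\ref{main_thm}, with $k$ equal to the size of an optimal solution.
\end{proof}

\section{Lower bounds}
We now show that the dependence on $d$ in Theorem~\ref{main_thm} is necessary.

\begin{theorem}\label{lower_thm}
For every $k\geq1$ and all sufficiently large $d$, there are instances with $X=F\subset\R^d$ on which every run of \textsc{ReverseGreedy} satisfies
\[\frac{\cost(S_k)}{\opt_k}=\begin{cases}\Omega(d^z)&\text{for the $\ell_\infty$-norm,}\\ \Omega\left((d/\log d)^z\right)&\text{for the Euclidean norm.}\end{cases}\]
\end{theorem}

As in~\cite{cky}, the centers are arranged in levels at growing distances from the clients, and the algorithm deletes one level after the other.
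A distant center must be kept alive until its turn comes.
In~\cite{cky}, this is done by placing weight on the center itself, which requires the ratio between the sizes of consecutive levels to be unbounded.
We use clients that skip levels, so that the same client protects many centers in succession. A constant ratio then suffices.

Section~\ref{scheme_sec} describes this scheme for $k=1$ with separate sets $X$ and $F$.
Sections~\ref{max_sec} and~\ref{euclid_sec} realize it in the two norms, and Section~\ref{classical_sec} passes to $X=F$ and general $k$.

\subsection{A common scheme}\label{scheme_sec}
Let $q\geq2$, $h:=2^q-1$, and $K:=222$.
Let $c$ be a positive integer that depends only on $z$ and is fixed below.
A \emph{code} of length $n$ consists of a set $W\subseteq\{0,1\}^n$ of words and of sets $P_1,\ldots,P_h$ of positions with the following property.
If $W$ is partitioned into classes of words that agree on $P_i$, then each class has exactly $2^{c(i-1)}$ elements.
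These classes are the \emph{$i$-cells}.

For every $i$ and every $i$-cell $C$, there is a center $f_{i,C}$ of \emph{level} $i$.
A \emph{type} is a pair of integers $(m,r)$ with $m\in\{1,2,4,\ldots\}$, $m/2<r\leq3m/2$, and $r\leq h$.
We call $m$ the \emph{period}. Since $m\leq2^q$, there are at most $3h$ types. Let
\[J(m,r):=\{i\mid r\leq i\leq h\text{ and }i\equiv r\ (\mathrm{mod}\ m)\}\cup\{h\}.\]
For every word $x\in W$ and every type $(m,r)$, there is a client $(x,m,r)$ of weight $2^{-m}$.
The center $f_{i,C}$ \emph{suits} this client if $x\in C$ and $i\in J(m,r)$.

\begin{definition}\label{faithful_def}
A placement of the clients and centers in a metric space is \emph{faithful} if for each type $(m,r)$ there is a function $\varphi$ on the integers $i\geq r$ such that the following holds for every client of that type.
\begin{enumerate}
\item[(a)] A center of level $i$ has distance $\varphi(i)$ from the client if it suits the client. Otherwise, its distance is at least $\varphi(\max\{i+m,r+1\})$.
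\item[(b)] For all $i\geq r$, we have $i/2\leq\varphi(i)\leq i+Km^3$ and $1/(Km^3)\leq\varphi(i+1)-\varphi(i)\leq1$.
\item[(c)] All centers of level $1$ are within distance $Km^3$ of the client.
\end{enumerate}
\end{definition}

In a faithful placement, any two centers are at least $1/K$ apart.
Indeed, for $x\in C$, the client $(x,1,1)$ has distance $\varphi(i)$ from $f_{i,C}$ and distance at least $\varphi(i+1)$ from every other center of level $i$ or higher.

\begin{proposition}\label{scheme_prop}
If $c$ is large enough, then every faithful placement satisfies $\cost(S_1)=\Omega(h^z|W|)$ and $\opt_1=O(|W|)$.
\end{proposition}

The proposition rests on a comparison of the losses in a single step.

\begin{lemma}\label{order_lem}
Let $c$ be large enough and $j<h$.
Let $S$ consist of all centers of level greater than $j$ and at least one center of level $j$.
Then the loss of each center of level greater than $j$ exceeds the loss of each center of level $j$ by at least $1$.
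\end{lemma}
\begin{proof}
First consider $f=f_{j,C}\in S$.
A client of type $(m,r)$ is suited by a center whose level is greater than $j$ and at most $\max\{j+m,r\}$.
If $f$ does not suit the client, then by (a) that center is no farther away than $f$, and the client is not affected by the deletion of $f$.
For each period $m$, the center $f$ suits at most $2^{c(j-1)}$ clients, because $r$ is determined by $r\equiv j\ (\mathrm{mod}\ m)$.
For such a client, the $z$-th power of the distance to the nearest center grows by at most
\[\varphi(j+m)^z-\varphi(j)^z\leq zm\,(3Km^3j)^{z-1}.\]
Hence,
\[\loss(f)\leq c_1\,2^{c(j-1)}j^{z-1},\qquad\text{where }c_1:=\sum_{m\geq1}2^{-m}zm\,(3Km^3)^{z-1}<\infty.\]

Now consider $f'=f_{i,C'}$ with $i=j+t$ and $t\geq1$.
Let $m$ be the power of two with $t<m\leq2t$, and let $r$ be the smallest integer greater than $m/2$ with $r\equiv i\ (\mathrm{mod}\ m)$.
Since $i>t\geq m/2$, we have $r\leq i$.
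So $(m,r)$ is a type, and $f'$ suits the client $(x,m,r)$ for every $x\in C'$.
The centers of lower level that suit this client have level at most $i-m<j$ and are not in $S$.
Since $j+m\geq i+1$, it follows from (a) that all centers in $S\setminus\{f'\}$ have distance at least $\varphi(i+1)$ from the client.
Using (b) and $2^mm^3\leq8\cdot32^t$, we get
\[\loss(f')\geq2^{c(i-1)}\,2^{-m}\,\frac{(j/2)^{z-1}}{Km^3}\geq\frac{2^{(c-5)t}}{2^{z+2}K}\cdot2^{c(j-1)}j^{z-1}.\]
The lemma holds as soon as $2^{c-5}\geq2^{z+2}K(c_1+1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{scheme_prop}]
By Lemma~\ref{order_lem} and induction, the algorithm deletes the levels $1,\ldots,h-1$ in this order.
So the center in $S_1$ has level $h$.
The $|W|$ clients of type $(1,1)$ have weight $1/2$ and are at distance at least $h/2$ from it.
On the other hand, by (c), a single center of level $1$ has cost at most $|W|\sum_{m\geq1}m2^{-m}(Km^3)^z=O(|W|)$.
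\end{proof}

Both placements below are built from the same list of \emph{tests} for a client $(x,m,r)$.
For every position $p$ and every bit $v$, a \emph{bit test} checks that $x_p=v$.
For every type, a \emph{type test} checks that the client is not of this type.
There are at most $2n+3h$ tests, and each client fails exactly $n$ bit tests and one type test.
The center $f_{i,C}$ \emph{demands} the bit tests that describe $C$ on the positions in $P_i$, and the tests of all types $(m,r)$ with $i\notin J(m,r)$.
Thus, a center suits a client if and only if the client passes all tests that the center demands.

\subsection{The $\ell_\infty$-metric}\label{max_sec}
\begin{proposition}\label{max_prop}
There is a code of length $O(h)$ that has a faithful placement in dimension $O(h)$ with respect to the $\ell_\infty$-norm.
\end{proposition}
\begin{proof}
Let $n:=c(h-1)$ and $W:=\{0,1\}^n$, and let $P_i$ consist of all positions except the first $c(i-1)$.
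We use one coordinate for each test, a \emph{base} coordinate, and a \emph{spare} coordinate:
\[\begin{array}{l|lcc}
&\text{test}&\text{base}&\text{spare}\\\hline
\text{center of level }i&i\text{ if demanded, else }-i&i&0\\
\text{client of type }(m,r)&-m\text{ if failed, else }0&2r&r
\end{array}\]
Let $\varphi(i):=i$, which satisfies (b).

Suppose that the center suits the client. Then $i\geq r>m/2$.
A passed test gives a difference of $i$.
A failed test is not demanded and gives $|i-m|\leq i$.
The last two coordinates give $|2r-i|\leq i$ and $r\leq i$.
So the distance is $i$.

Otherwise, the client fails a demanded test, and the distance is at least $\max\{i+m,2r-i\}$.
This integer is at least $r+m/2$ and hence at least $r+1$, which proves (a).
For $i=1$, no coordinate differs by more than $3m$, which proves (c).
\end{proof}

\subsection{The Euclidean metric}\label{euclid_sec}
In the Euclidean norm, a single failed bit test hardly changes a distance.
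We therefore need a code in which different $i$-cells differ in many positions.
Its cells are not nested, and its bits are random bilinear fingerprints of matrices, a standard tool for testing equality.

\begin{lemma}\label{code_lem}
There is a code of length $n=O(h\log h)$ in which, for all $i$, any two words from different $i$-cells differ in at least $n/16$ positions of $P_i$.
\end{lemma}
\begin{proof}
Consider matrices over $\F_2$ with $ch$ rows and with columns $0,\ldots,q-1$.
Split the rows into groups $0,\ldots,q-1$, where group $t$ has $c2^t$ rows.
Let $\mathcal{M}$ be the vector space of the matrices in which, for every $t$, the rows of group $t$ have a zero in column $t$.

For $1\leq i\leq h$, let $\xi_i\in\F_2^q\setminus\{0\}$ be the vector of binary digits of $2^q-i$.
Let $\mathcal{M}_i\subseteq\mathcal{M}$ be the subspace of the matrices whose rows all lie in $\{0,\xi_i\}$.
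A row of group $t$ may equal $\xi_i$ exactly if digit $t$ of $2^q-i$ is zero, that is, if digit $t$ of $i-1$ is one.
Hence, $|\mathcal{M}_i|=2^{c(i-1)}$.

Let $n:=64(ch+1)q$.
For $p=1,\ldots,n$, draw $\alpha_p\in\F_2^{ch}$ and $\beta_p\in\F_2^q$ uniformly and independently.
The word of a matrix $Q\in\mathcal{M}$ has the bit $\alpha_p^\top Q\beta_p$ in position $p$.
Let $P_i:=\{p\mid\xi_i^\top\beta_p=0\}$.
If $Q\in\mathcal{M}_i$, then its word vanishes on $P_i$.

If $Q\notin\mathcal{M}_i$, then some row of $Q$ is linearly independent of $\xi_i$.
So with probability at least $1/4$, we have both $p\in P_i$ and $Q\beta_p\neq0$.
Given this, the bit in position $p$ is one with probability $1/2$.
By the Chernoff bound, the word of $Q$ has fewer than $n/16$ ones in $P_i$ with probability at most $e^{-n/64}$.
There are fewer than $2^{(ch+1)q}=2^{n/64}$ pairs $(Q,i)$.
Thus, for some outcome, this event occurs for no pair with $Q\notin\mathcal{M}_i$.

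Fix such an outcome and let $W$ be the set of all words of matrices in $\mathcal{M}$.
The map from matrices to words is linear, and it is injective because $\mathcal{M}_1=\{0\}$.
Therefore, the $i$-cells correspond to the cosets of $\mathcal{M}_i$, and the lemma follows.
\end{proof}

\begin{proposition}\label{euclid_prop}
The code from Lemma~\ref{code_lem} has a faithful placement in dimension $O(h\log h)$ with respect to the Euclidean norm.
\end{proposition}
\begin{proof}
A center of level $i$ is placed at $i\cdot u$ for a unit vector $u$, and a client of type $(m,r)$ is placed at a point $y$.
Their coordinates are as follows:
\[\begin{array}{c|cccc}
&\text{bit test}&\text{test of type }(m,r)&\text{base}&\text{spare}\\\hline
u&1/(2\sqrt n)&1/(2m^2)&1/2&0\\
y&-32m/\sqrt n&-2m^3&2r&66m^3
\end{array}\]
The test entries of $u$ apply to the demanded tests, and those of $y$ apply to the failed tests. All other test coordinates are zero.
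There are at most $m$ types of period $m$, so the squares of the listed entries of $u$ sum to at most $\frac14+\frac27+\frac14<1$.
We make $u$ a unit vector by means of one more coordinate, in which all clients are zero.

Without its spare coordinate, $y$ has norm $\sqrt{1024m^2+4m^6+4r^2}<33m^3$.
So $R:=\sqrt{\|y\|^2-r^2}$ depends only on the type, and
\begin{equation}\label{radius_eq}
(66m^3)^2\leq R^2\leq\tfrac54(66m^3)^2<(74m^3)^2.
\end{equation}
Let $\varphi(i):=\sqrt{R^2+(i-r)^2}$.
Since $R\geq r$, we have $i/2\leq\varphi(i)\leq i+R$.
The function $\varphi$ is convex and $1$-Lipschitz, and $\varphi(r+1)-\varphi(r)\geq1/(3R)$.
This proves (b). Property (c) follows from $\|y\|<74m^3$.

If the center suits the client, then $\langle y,u\rangle=r$, and thus $\|y-iu\|^2=\|y\|^2-2ir+i^2=\varphi(i)^2$.
Otherwise, the client fails a demanded type test or at least $n/16$ demanded bit tests.
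In both cases $\langle y,u\rangle\leq r-m$, and so
\[\|y-iu\|^2\geq R^2+(i-r)^2+2im.\]
The right-hand side is at least $R^2+1=\varphi(r+1)^2$.
Since $m<2r$, it is also at least $R^2+(i+m-r)^2$.
This proves (a).
\end{proof}

\subsection{Proof of Theorem~\ref{lower_thm}}\label{classical_sec}
We start from the placement of Proposition~\ref{max_prop} or Proposition~\ref{euclid_prop} and call its set of centers $F_0$.
To obtain $X=F$, we split each client into many light copies, which the algorithm will delete first.

Replace the spare coordinate by $d'$ coordinates.
In $\R^{d'}$, fix a family of $2^{\Omega(d')}$ unit vectors.
For the $\ell_\infty$-norm, we take $\{-1,1\}^{d'}$.
For the Euclidean norm, we take vectors with pairwise inner products at most $1/4$, which exist by Hoeffding's inequality for normalized random sign vectors.
A \emph{copy} of a client is obtained by replacing its spare value $s$ by $s\cdot v$, where $v$ is a vector from the family that no other copy of any client uses.
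The points of $F_0$ are zero in the new coordinates, so a copy has the same distances to them as the original client.

A copy of type $(m,r)$ has distance $\varphi(r)$ from $F_0$.
It is strictly farther from every other copy whose type $(m',r')$ satisfies $m'\geq m$.
For the $\ell_\infty$-norm, that distance is at least $r+r'>r$.
For the Euclidean norm, the spare values satisfy $s'\geq s$, and by (\ref{radius_eq}) the squared distance is at least
\[s^2+(s')^2-\tfrac12ss'\geq\tfrac32s^2>R^2=\varphi(r)^2.\]
In particular, all distances among the copies and the points of $F_0$ lie between $1/K$ and some $\Delta=O(h^3)$ that does not depend on the number of copies.

Let $\Gamma:=\lfloor(K\Delta)^z\rfloor+1$ and $N:=2^{h+2}\,\Gamma^{q+2}|F_0|$.
A copy of period $m$ gets the weight $\omega_m:=\Gamma^{\log m}/N$.
We replace each client of period $m$ by $2^{-m}/\omega_m$ copies. This number is an integer because $m\leq2^q=h+1$.
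Each point of $F_0$ gets the weight $\Gamma^{q+1}/N$.
Let $X=F$ consist of all copies and the points of $F_0$.
The number of copies is at most $3h|W|N=2^{O(n+h)}$, so $d'=O(n+h)$ suffices.

We claim that the algorithm first deletes all copies, in order of non-decreasing period.
Assume that it has done so up to some step, and let $m$ be the smallest period of a remaining copy.
Every deleted copy is closer to $F_0$ than to any remaining copy.
So a remaining copy of period $m$ serves only itself and has a loss of at most $\omega_m\Delta^z$.
Each copy of larger period and each point of $F_0$ has weight at least $\Gamma\omega_m$, and hence a loss of at least $\Gamma\omega_mK^{-z}>\omega_m\Delta^z$.
This proves the claim.

After these steps, the set of centers is $F_0$.
The weights on $F_0$ add an amount between $0$ and $|F_0|\Delta^z\Gamma^{q+1}/N\leq1/2$ to any loss or cost.
By Lemma~\ref{order_lem}, the levels are therefore still deleted in increasing order.
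As in Proposition~\ref{scheme_prop}, we get $\cost(S_1)/\opt_1=\Omega(h^z)$.

The dimension is $O(h)$ for the $\ell_\infty$-norm and $O(h\log h)$ for the Euclidean norm.
Choosing the largest $q$ for which it is at most $d$ proves the theorem for $k=1$.
For $k>1$, we add $k-1$ points of weight one that are sufficiently far from the instance and from each other.
They serve only themselves, and none of them is deleted while two of the other centers remain.
So $S_k$ consists of these points and one center of level $h$, and the same bounds apply.
\qed

\section{Open problems}
Several questions remain.
\begin{itemize}
\item For Euclidean $k$-median, the factor lies between $\Omega(d/\log d)$ and $O(d)$. What is its exact order?
\item We have not optimized the constants. What are the exact factors on the line and in the plane?
\item Does the bound of Theorem~\ref{main_thm} remain valid if $d$ is the dimension of $F$ instead of $X$?
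\item Our bound deteriorates as $z$ grows. Is there a natural tie-breaking rule that gives reverse greedy a constant factor for the $k$-center problem in fixed dimension?
\end{itemize}

\end{document}
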